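# Entangled Unruh Otto engine in opposite wedges approaches unit efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed two-qubit Unruh Otto cycle that delivers positive work at an efficiency arbitrarily close to unity. During heating the qubits accelerate in opposite Rindler wedges, and each adiabatic stage contains one two-qubit gate. This is possible for all gaps and accelerations at which the single-qubit engine runs, provided the hot acceleration is at most 3.5 times the larger gap. Hence neither twice the Otto efficiency nor the Carnot value of the Unruh temperatures is a limit. For small accelerations we also find the highest efficiency of any cycle with this heating stage, at given heat intake and concurrence. In that limit separable states are restricted to the Carnot value, while entangled states can convert up to half of the largest possible heat intake entirely into work.

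---

A detector with uniform acceleration $a$ responds to the Minkowski vacuum as to a bath at temperature $T=a/2\pi$ [1] (we set $\hbar=c=k_B=1$). Acceleration can therefore supply the reservoirs of a heat engine. For a working medium with state $\rho$ and Hamiltonian $H$, the heat absorbed and the work delivered are [2]

$$
Q=\int \mathrm{Tr}(\dot\rho H)\,d\tau,\qquad W=-\int \mathrm{Tr}(\rho\dot H)\,d\tau. \tag{1}
$$

A qubit Otto engine [3] with gaps $\omega_1<\omega_2$ and accelerations $a_C<a_H$ has efficiency $\eta_0$. When it thermalises at the Unruh temperatures, it produces work precisely if $\eta_0<\eta_C$, where

$$
\eta_0=1-\frac{\omega_1}{\omega_2},\qquad \eta_C=1-r,\qquad r=\frac{a_C}{a_H}. \tag{2}
$$

The Unruh Otto engine was introduced in [4] and extended to other fields in [5]. Kane and Majhi [6] replaced the qubit by a Bell pair accelerating in one wedge. They obtained the efficiency $2\eta_0/(1+\alpha)$, where $\alpha$ is the ratio of the two accelerations, which suggests a gain of up to a factor of two. Barman and Majhi [7] traced this formula to the omission of time ordering. They repeated the analysis, for one wedge and for opposite wedges, with states in the span of $|eg\rangle$ and $|ge\rangle$, and found no efficiency above $\eta_0$. More recently, motion through a thermal field was shown to beat the Carnot value of the rest-frame temperatures [8,9]. Those engines still obey the Carnot bound of the temperatures that the detectors perceive.

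Here we construct an entangled Unruh Otto engine that exceeds both $2\eta_0$ and the Carnot bound of the perceived temperatures, and we quantify the entanglement it needs. Several ingredients are known. Oppositely accelerated detectors harvest vacuum entanglement [10,11]. The generator found below is that of two qubits in two-mode squeezed light [12]. Squeezed or correlated reservoirs permit efficiencies above the Carnot value [13–18], and undoing the squeezing during a work stroke is an idea from that literature [14,15]. Our contributions are the closed cycle in the unprepared vacuum, its efficiency (13), and the bounds (14) and (15), the second of which is sharp.

The working medium consists of two qubits with levels $|g\rangle$ and $|e\rangle$. They couple to a massless scalar field $\phi$ in $(1+3)$ dimensions:

$$
H_0=\frac{\omega}{2}(\sigma_1^z+\sigma_2^z),\qquad
H_{int}=\mu\,\kappa(\tau/\tau_0)\sum_{j=1,2}m_j(\tau)\Phi_j(\tau). \tag{3}
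$$

Here $m_j(\tau)=\sigma_j^+e^{i\omega\tau}+\sigma_j^-e^{-i\omega\tau}$. The switching function $\kappa$ is real, smooth, even and compactly supported, with $\int\kappa^2=1$. During heating the qubits follow mirror-image trajectories,

$$
\Phi_{1,2}(\tau)=\int d\xi\,d^2x_\perp\,F(\xi,x_\perp)\,\phi(\xi\sinh a\tau,\ \pm\xi\cosh a\tau,\ x_\perp). \tag{4}
$$

The profile $F$ is smooth, real, even in $x_\perp$, and supported in a small neighbourhood of $\xi=1/a$, $x_\perp=0$. The two accelerations have equal magnitude, so no redshift factor enters the energy balance. As in [4–7], each interaction starts with the field in its vacuum, and the cost of maintaining the trajectories is not counted. We use the operators

$$
z=\tfrac12(\sigma_1^z+\sigma_2^z),\qquad Z=\sigma_1^z\sigma_2^z,\qquad D=-(\sigma_1^+\sigma_2^++\sigma_1^-\sigma_2^-), \tag{5}
$$

and the Gibbs states $\rho_{th}(x)\propto e^{-xz}$.

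Two observations explain why we depart from the cycle of [6]. First, that cycle cannot close with nonzero work. Its initial populations of $|gg\rangle$ and $|ee\rangle$ vanish, so at order $\mu^2$ neither isochore can lower them. The cyclic condition then forces their changes in each isochore to vanish, and the work is proportional to the difference of these changes.

Second, for long weak interactions no choice of state or gates can beat $\eta_C$ within one wedge. There the vacuum is thermal with respect to the first qubit's proper time [19]. The weak-coupling evolution therefore preserves the Gibbs state of the Hamiltonian generating that time [20], even for unequal accelerations. Any evolution preserving a Gibbs state obeys the Clausius inequality $\Delta S\ge Q/T$ [21]. Summing over a closed cycle gives $\eta\le\eta_C$, with $r$ formed from the first qubit's accelerations.

Our cycle uses a gate $U$ that leaves $|eg\rangle$ and $|ge\rangle$ unchanged and acts on the other two states as

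$$
U|gg\rangle=\cos\tfrac\varphi2\,|gg\rangle-\sin\tfrac\varphi2\,|ee\rangle,\qquad
U|ee\rangle=\cos\tfrac\varphi2\,|ee\rangle+\sin\tfrac\varphi2\,|gg\rangle. \tag{6}
$$

Put $x_H=2\pi\omega_2/a_H$ and $x_C=2\pi\omega_1/a_C$. The four stages are as follows.

1. With the field decoupled, the qubits are brought together, $U$ is applied, and the gap is raised to $\omega_2$.
2. The qubits interact with the field along the trajectories (4), with $a=a_H$.
3. With the field decoupled, they are reunited, $U^\dagger$ is applied, and the gap is lowered to $\omega_1$.
4. They accelerate with $a_C$, far from each other, and relax to $\rho_{th}(x_C)$.

The energy spent on the gates is included in $W$ by (1). Free evolution and Lamb shifts are rotations generated by $z$. They change neither energy nor entropy, and we undo them in the adiabatic stages.

We take the interaction to be long and weak: $\tau_0\to\infty$ with $\mu^2\tau_0^3\to0$. In Appendices A and B we show that stage 2 is then the channel

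$$
\Lambda=\mathrm{id}+\epsilon\mathcal L+o(\epsilon),\qquad \epsilon=\gamma\mu^2\tau_0, \tag{7}
$$

where $\gamma\to\omega_2/2\pi$ for a pointlike profile. With $n=(e^{x_H}-1)^{-1}$ and $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$,

$$
\mathcal L\rho=\sum_j\big((n+1)\mathcal D[\sigma_j^-]+n\mathcal D[\sigma_j^+]\big)\rho
-\sqrt{n(n+1)}\,\big([\sigma_1^+,[\sigma_2^+,\rho]]+[\sigma_1^-,[\sigma_2^-,\rho]]\big). \tag{8}
$$

Each qubit alone sees a bath at exactly the Unruh temperature. The last term comes from the correlations between the wedges. It acts on the coherence between $|gg\rangle$ and $|ee\rangle$, which the states of [6,7] lack. Setting $N=\coth(x_H/2)$ and $M=1/\sinh(x_H/2)$, so that $N^2-M^2=1$, we have

$$
\mathcal L^\dagger z=-Nz-1,\qquad \mathcal L^\dagger D=-ND+MZ,\qquad \mathcal L^\dagger Z=-2NZ-2z+2MD. \tag{9}
$$

We can now find the heats. The state entering stage 2 is $\rho=U\rho_{th}(x_C)U^\dagger$, and stage 4 closes the cycle. With $\tilde z=UzU^\dagger=z\cos\varphi-D\sin\varphi$,

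$$
Q_H=\omega_2\mathrm{Tr}[z(\Lambda\rho-\rho)],\qquad Q_C=-\omega_1\mathrm{Tr}[\tilde z(\Lambda\rho-\rho)],\qquad W=Q_H+Q_C. \tag{10}
$$

Let $\zeta=\tanh(x_C/2)$. In the state $\rho$ we have $\langle z\rangle=-\zeta\cos\varphi$, $\langle D\rangle=\zeta\sin\varphi$ and $\langle Z\rangle=\zeta^2$. To leading order in $\epsilon$, Eq. (9) gives

$$
Q_H=\epsilon\omega_2(N\zeta\cos\varphi-1),\qquad Q_C=-\epsilon\omega_1(N\zeta-\cos\varphi-M\zeta^2\sin\varphi). \tag{11}
$$

The efficiency $\eta=W/Q_H$ is therefore

$$
\eta=1-\frac{\omega_1}{\omega_2}R,\qquad R=\frac{N\zeta-\cos\varphi-M\zeta^2\sin\varphi}{N\zeta\cos\varphi-1}. \tag{12}
$$

At $\varphi=0$ we recover $\eta_0$ and the usual working condition $N\zeta>1$, that is, $x_C>x_H$.

Assume this condition. Our first main result, proved in Appendix C, is that *a suitable $\varphi$ gives every efficiency in $[\eta_0,\eta_{max})$, with $Q_H>0$, $Q_C<0$ and $W>0$, where*

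$$
\eta_{max}=1-\frac{\omega_1}{\omega_2}\sqrt{\frac{(1-\zeta^2)\,\max\{M^2\zeta^2-1,\,0\}}{N^2\zeta^2-1}}\;>\;\eta_0. \tag{13}
$$

In particular, $\eta_{max}=1$ whenever $M\le1$. This holds for $a_H\le\pi\omega_2/\ln(1+\sqrt2)\approx3.56\,\omega_2$. Since $\eta_0$ can be arbitrarily small, the ratio $\eta/\eta_0$ is unbounded. Appendix D shows that the result persists at finite coupling and finite duration of both isochores, where the cycle closes exactly on a unique attracting state.

For example, take $\omega_1/\omega_2=0.9$, $e^{x_H}=9$, $e^{x_C}=19$ and $\tan(\varphi/2)=1/8$. Then $N=5/4$, $M=3/4$, $\zeta=9/10$ and $R=81/1175$. The efficiency is $\eta\approx0.94$, compared with $\eta_0=0.1$ and $\eta_C\approx0.33$. The work per cycle is about $6.8$ times its value at $\varphi=0$.

The gates are not needed merely to pass the Carnot value. Suppose the adiabatic stages change only the gap, as in [6], and the qubits are cooled close together in one wedge. The efficiency is then $\eta_0$, but Appendix E shows that the engine still delivers work in a range where $\eta_0>\eta_C$.

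We next ask how much entanglement is required, and whether another cycle could do better. We keep the heating stage (7) and allow everything else to vary. Stages 1 and 3 may be arbitrary unitaries. Stage 4 may be any channel that preserves the Gibbs state of its Hamiltonian at temperature $a_C/2\pi$. We consider closed cycles with $Q_H>0$ and $Q_C\le0$, to leading order in $\epsilon$.

By (9), the heat intake is at most $E_0=2\epsilon n\omega_2$. Put $q=Q_H/E_0$, and let $\mathcal C$ be the concurrence [22] of the state entering stage 2. Appendix F shows that, at all accelerations,

$$
\eta\le\eta_C+\frac{r\,(\mathcal C+2n)}{2nq\cosh(x_H/2)}. \tag{14}
$$

For a separable state, the excess over $\eta_C$ is thus at most $r/[q\cosh(x_H/2)]$. At fixed $q$, this is exponentially small in $\omega_2/a_H$.

Our second main result is the exact optimum at small acceleration. *Fix $0<r<1$, $0<q<1$ and $0\le c\le\infty$. Among all such cycles with heat intake $qE_0$ and $\mathcal C\le2c\sqrt n$,*

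$$
\lim_{x_H\to\infty}\sup\eta=\min\Big\{1,\ \eta_C+\frac{2r\,\delta(1-\delta)}{q}\Big\},\qquad
\delta=\min\Big\{c,\ \tfrac12,\ \sqrt{1-q}\Big\}. \tag{15}
$$

*The cycles built from the gate (6) approach this value.*

Equation (15) has three consequences in this limit:

- Separable states, $c=0$, give exactly $\eta_C$, even when entangling gates are available.
- Unit efficiency can be approached if and only if $q\le1/2$ and $c\ge(1-\sqrt{1-2q})/2$.
- With no restriction on $\mathcal C$, the work $q\eta E_0$ is largest at $\sqrt{1-q}=r/(1+r)$. There $W=E_0/(1+r)$ and $\eta=(1+r)/(1+2r)>2/3$. The separable optimum is $W=(1-r)E_0$, so entanglement gains a factor $1/(1-r^2)$.

These results give the following protocol. Choose gaps and accelerations with $x_C>x_H$, and a target efficiency $\eta\in[\eta_0,\eta_{max})$. Put $R=(1-\eta)\omega_2/\omega_1$ and set the gate angle to

$$
\varphi=\arctan\frac{M\zeta^2}{1+RN\zeta}-\arccos\frac{N\zeta+R}{\sqrt{(1+RN\zeta)^2+M^2\zeta^4}}. \tag{16}
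$$

Then run the four stages, with cooling much stronger than heating. No special initial state is needed, because the cycle is attracting. The concurrence at the start of heating is $\max\{0,\ \zeta\sin\varphi-(1-\zeta^2)/2\}$.

The work per cycle above is of order $\epsilon$. It can be made of order $\omega_2$ by repeating the heating pass $s/\epsilon$ times, which gives the channel $e^{s\mathcal L}$ as $\epsilon\to0$. By (9), as $s\to\infty$ the expectation values of $(z,D,Z)$ tend to $(-1/N,\,M/N,\,1)$. These values single out the pure state $U|gg\rangle$ with $\cos\varphi=1/N$. Starting from $|gg\rangle$ and ending with $U^\dagger$ then yields $W=Q_H=\omega_2(1-1/N)$ in this limit, with no cooling stage.

In summary, the correlations between opposite Rindler wedges let a closed Unruh Otto cycle approach unit efficiency. At small acceleration and fixed $q$, its gain over the Carnot value requires entanglement, in the amount given by (15). The second law is not violated. The vacuum of the two wedges together is pure, so the energy drawn from it need not carry entropy, as with a squeezed reservoir [15]. That energy ultimately comes from the agent who accelerates the qubits. Equation (13) is the optimum over the gate angle only. The optimum over all cycles at finite $x_H$, and for strong coupling, remains open.

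## References

1. W. G. Unruh, Phys. Rev. D **14**, 870 (1976).
2. R. Alicki, J. Phys. A **12**, L103 (1979).
3. T. D. Kieu, Phys. Rev. Lett. **93**, 140403 (2004).
4. E. Arias, T. R. de Oliveira and M. S. Sarandy, arXiv:1710.03092.
5. F. Gray and R. B. Mann, arXiv:1808.01068.
6. G. R. Kane and B. R. Majhi, Phys. Rev. D **104**, L041701 (2021), arXiv:2105.11709.
7. D. Barman and B. R. Majhi, arXiv:2111.00711.
8. D. Moustos and O. Abah, arXiv:2508.11554.
9. L. J. A. Parry, D. Moustos, B. A. Juárez-Aubry, O. Abah and J. Louko, arXiv:2611.17027.
10. B. Reznik, Found. Phys. **33**, 167 (2003).
11. J. Koga, K. Maeda and G. Kimura, arXiv:1906.02843.
12. B. Kraus and J. I. Cirac, Phys. Rev. Lett. **92**, 013602 (2004).
13. J. Roßnagel, O. Abah, F. Schmidt-Kaler, K. Singer and E. Lutz, Phys. Rev. Lett. **112**, 030602 (2014).
14. G. Manzano, F. Galve, R. Zambrini and J. M. R. Parrondo, Phys. Rev. E **93**, 052120 (2016).
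15. W. Niedenzu, V. Mukherjee, A. Ghosh, A. G. Kofman and G. Kurizki, arXiv:1703.02911.
16. R. J. de Assis, J. S. Sales, U. C. Mendes and N. G. de Almeida, arXiv:2003.12664.
17. G. De Chiara and M. Antezza, Phys. Rev. Research **2**, 033315 (2020).
18. M. Aguilar and E. Lutz, arXiv:2409.07899.
19. J. J. Bisognano and E. H. Wichmann, J. Math. Phys. **16**, 985 (1975).
20. E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).
21. H. Spohn, J. Math. Phys. **19**, 1227 (1978).
22. W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).
23. G. Lindblad, Commun. Math. Phys. **40**, 147 (1975).

---

# Supplementary material

## Appendix A: Wightman functions in one wedge and in opposite wedges

Put $d^2=\xi^2+\xi'^2+|x_\perp-x'_\perp|^2$. Inserting (4) into the vacuum two-point function gives

$$
G(s)\equiv\langle\Phi_j(\tau+s)\Phi_j(\tau)\rangle=\frac1{4\pi^2}\int\frac{FF'}{d^2-2\xi\xi'\cosh a(s-i0)}, \tag{A1}
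$$

$$
G_\times(\tau+\tau')\equiv\langle\Phi_1(\tau)\Phi_2(\tau')\rangle=\frac1{4\pi^2}\int\frac{FF'}{d^2+2\xi\xi'\cosh a(\tau+\tau')}. \tag{A2}
$$

The integrals run over the arguments of both profiles. The value $G(0)$ is finite, because $|\mathbf x-\mathbf x'|^{-2}$ is locally integrable in three dimensions. By the Cauchy–Schwarz inequality, $G(0)$ bounds both functions. Both decay as $e^{-a|s|}$ and are therefore integrable.

Since $d^2\ge2\xi\xi'$, the function $G$ is analytic in the strip $-2\pi/a<\mathrm{Im}\,s<0$. Moreover $G_\times(s)=G(s-i\pi/a)$. With $\hat G(\nu)=\int G(s)e^{i\nu s}ds$, a shift of the contour gives

$$
\hat G_\times(\nu)=e^{-\pi\nu/a}\hat G(\nu).
$$

As $G_\times$ is even, it follows that $\hat G(-\nu)=e^{-2\pi\nu/a}\hat G(\nu)$.

Define $\gamma=\hat G(\omega)-\hat G(-\omega)$. It tends to $\omega/2\pi$ for a normalised pointlike profile, and we take $F$ narrow enough that $\gamma>0$. Then

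$$
\hat G(\omega)=\gamma(n+1),\qquad \hat G(-\omega)=\gamma n,\qquad \hat G_\times(\pm\omega)=\gamma\sqrt{n(n+1)}. \tag{A3}
$$

## Appendix B: Evolution of the two-qubit state

We expand the reduced evolution in the time-ordered Dyson series. Odd orders vanish. By Wick's theorem, the term of order $2k$ is bounded in trace norm by

$$
\frac{(4\mu\tau_0\|\kappa\|_1)^{2k}}{(2k)!}\,(2k-1)!!\,G(0)^k=\frac{\big(8\mu^2\tau_0^2\|\kappa\|_1^2G(0)\big)^k}{k!}. \tag{B1}
$$

The series therefore converges. The terms beyond second order sum to $O(\mu^4\tau_0^4)$, which is $o(\epsilon)$ when $\mu^2\tau_0^3\to0$.

The second-order term involving only qubit $j$ is

$$
-\mu^2\int_{\tau>\tau'}d\tau\,d\tau'\,\kappa(\tau/\tau_0)\kappa(\tau'/\tau_0)\,\big\{G(\tau-\tau')\,[m_j(\tau),m_j(\tau')\rho]+\text{h.c.}\big\}.
$$

Inserting $m_j$ produces the phases $e^{i\omega(\lambda\tau+\lambda'\tau')}$ with $\lambda,\lambda'=\pm1$. The corresponding integral, divided by $\tau_0$, is

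$$
\int_0^\infty ds\,G(s)e^{i\lambda\omega s}\int dt\,\kappa(t+s/\tau_0)\kappa(t)\,e^{i(\lambda+\lambda')\omega\tau_0t}
\ \longrightarrow\ \delta_{\lambda,-\lambda'}\int_0^\infty ds\,G(s)e^{i\lambda\omega s}. \tag{B2}
$$

The limit follows from dominated convergence and the Riemann–Lebesgue lemma. The real part of the last integral is $\hat G(\lambda\omega)/2$, which gives the dissipators in (8). The imaginary part gives the Lamb shift, equal for both qubits.

The wedges are spacelike separated, so $\Phi_1$ and $\Phi_2$ commute. The two time orderings of the mixed term then combine into

$$
-\mu^2\int d\tau\,d\tau'\,\kappa(\tau/\tau_0)\kappa(\tau'/\tau_0)\,G_\times(\tau+\tau')\,[m_1(\tau),[m_2(\tau'),\rho]].
$$

With $s=\tau+\tau'$, the integral for given $\lambda,\lambda'$, divided by $\tau_0$, is

$$
\int ds\,G_\times(s)e^{i\lambda\omega s}\int dt\,\kappa(s/\tau_0-t)\kappa(t)\,e^{i(\lambda'-\lambda)\omega\tau_0t}
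\ \longrightarrow\ \delta_{\lambda\lambda'}\,\hat G_\times(\omega). \tag{B3}
$$

Here we used that $\kappa$ is even. Together with (A3), this proves (7) and (8).

To obtain (9), note that the local terms of $\mathcal L^\dagger$ send $\sigma_j^z$ to $-N\sigma_j^z-1$ and $\sigma_j^\pm$ to $-N\sigma_j^\pm/2$. The double commutators annihilate $z$ and satisfy

$$
[\sigma_1^\pm,[\sigma_2^\pm,\sigma_1^\mp\sigma_2^\mp]]=Z,\qquad
[\sigma_1^\pm,[\sigma_2^\pm,\sigma_1^\pm\sigma_2^\pm]]=0,\qquad
[\sigma_1^\pm,[\sigma_2^\pm,Z]]=4\sigma_1^\pm\sigma_2^\pm.
$$

Equation (9) follows from $N=2n+1$ and $M=2\sqrt{n(n+1)}$.

The same expansion justifies restarting each interaction from the vacuum. For any fixed number of cycles, the correlations between different isochores tend to zero as the waiting times between them grow. The Dyson series is dominated as in (B1), so it factorises into the channels of the separate stages.

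## Appendix C: Derivation of Eqs. (13) and (16)

Fix $0<R\le1$. By (12), the required angle is a zero of

$$
h(\varphi)=N\zeta+R-(1+RN\zeta)\cos\varphi-M\zeta^2\sin\varphi.
$$

A zero exists if and only if

$$
(1+RN\zeta)^2+M^2\zeta^4-(N\zeta+R)^2=R^2(N^2\zeta^2-1)-(1-\zeta^2)(M^2\zeta^2-1)\ge0. \tag{C1}
$$

This says that $R$ is at least the square root in (13). That square root is less than one, because $M<N$.

Assume (C1). We have $h(0)=(1-R)(N\zeta-1)\ge0$, and $h$ decreases until $\varphi_1=\arctan[M\zeta^2/(1+RN\zeta)]$. It therefore has a zero in $[0,\varphi_1]$, which is (16). Multiplying $h(\varphi)=0$ by $\cos\varphi$ and rearranging gives

$$
N\zeta\cos\varphi-1=R(N\zeta-\cos\varphi)+\sin\varphi\,\big[M\zeta^2\cos\varphi-(1+RN\zeta)\sin\varphi\big].
$$

The first term on the right is positive. The second is non-negative for $0\le\varphi\le\varphi_1$. Hence $Q_H>0$, $Q_C=-(\omega_1/\omega_2)RQ_H<0$ and $W=\eta Q_H>0$.

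## Appendix D: The cyclic condition at finite coupling

We replace complete relaxation in stage 4 by a finite interaction of strength $K\epsilon$, with $K$ fixed. At given duration, the correlations between the qubits' field operators vanish as their separation grows. We choose the separation so that these contribute $o(\epsilon)$. By Appendix B, the exact map of one cycle is then

$$
\mathcal E=\mathrm{id}+\epsilon(\mathcal L+K\mathcal L')+o(\epsilon).
$$

Here $\mathcal L'$ is the sum of the two local cold generators, conjugated by $U$. It annihilates $\rho=U\rho_{th}(x_C)U^\dagger$. On traceless operators, its eigenvalues are at most $-1/(2\zeta)$.

For large $K$, the spectrum of $\mathcal L+K\mathcal L'$ on traceless operators therefore lies in the open left half-plane. For small $\epsilon$, the map $\mathcal E$ then has spectral radius less than one on these operators. So it has a unique fixed state $\rho'$, which attracts every initial state.

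The equation $\mathcal E\rho'=\rho'$ gives $\mathcal L'(\rho'-\rho)=-\mathcal L\rho'/K+o(1)$. Hence $\rho'-\rho=O(1/K)+o(1)$. Equation (10) used only closure of the cycle, so it holds exactly for $\rho'$. Thus $Q_H/\epsilon$ and $Q_C/\epsilon$ differ from their values in (11) by $O(1/K)+o(1)$.

Choosing first $K$, then $\tau_0$ and $\mu$, and finally the separation brings the efficiency within any given tolerance of (12). The signs of the heats are unchanged.

## Appendix E: A cycle without gates

Let $U=1$. Choose the durations of the adiabatic stages so that the total phase, including Lamb shifts, is a multiple of $2\pi$. In stage 4, let the qubits move in the same wedge with a small transverse displacement.

Their mixed Wightman function is then stationary, and its Fourier transform at $\pm\omega_1$ is $f\hat G(\pm\omega_1)$. The factor $f$ is real, satisfies $|f|\le1$, and tends to one as the displacement shrinks. We take $f\ne0$. With $n_C=(e^{x_C}-1)^{-1}$, the limit (B2) adds to the local cold generator the term

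$$
f\sum_{i\ne j}\Big[(n_C+1)\big(\sigma_j^-\rho\sigma_i^+-\tfrac12\{\sigma_i^+\sigma_j^-,\rho\}\big)+n_C\big(\sigma_j^+\rho\sigma_i^--\tfrac12\{\sigma_i^-\sigma_j^+,\rho\}\big)\Big].
$$

It also adds a Hamiltonian proportional to $P=\sigma_1^+\sigma_2^-+\sigma_1^-\sigma_2^+$, which commutes with $z$, $D$, $P$ and $Z$.

The adjoint of the displayed term sends $(z,D,P,Z)$ to $f\,(-P,\ 0,\ Z/\zeta+z,\ 2P/\zeta)$. The hot generator gives $\mathcal L^\dagger P=-NP$.

Give the hot and cold stages strengths $u\epsilon$ and $v\epsilon$, where $u,v>0$ and $u+v=1$, and put $b=vf$. First take $x_C=x_H$, so that $\zeta=1/N$ and $\eta_0=\eta_C$. The cycle map is a channel and so has a fixed state. To leading order, its expectation values satisfy

$$
z=-\zeta(1+bP),\qquad D=uM\zeta Z,\qquad P=bY,\qquad Y=uM\zeta D+bP,
$$

where $Y=Z+\zeta z$. Eliminating $z$, $D$ and $P$, and using $M^2\zeta^2=1-\zeta^2$, we find

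$$
Y\big[1-b^2-u^2(1-\zeta^2)(1+b^2\zeta^2)\big]=u^2\zeta^2(1-\zeta^2).
$$

The bracket exceeds $1-v^2-u^2>0$. Hence $Y>0$, and

$$
Q_H=u\epsilon\omega_2(-Nz-1)=u\epsilon\omega_2b^2Y>0.
$$

The linear system is non-singular, so $Q_H$ remains positive when $\omega_1$ is lowered slightly. Equation (10) then gives $W=\eta_0Q_H>0$ with $\eta_0>\eta_C$.

## Appendix F: Derivation of Eqs. (14) and (15)

Write $x=x_H$, let $\rho$ be the state entering stage 2, and let $\Delta S_H$ be the entropy gained in that stage. The unitary stages conserve entropy, and stage 4 obeys the Clausius inequality. Closure of the cycle therefore implies

$$
-Q_C\ge\frac{a_C}{2\pi}\,\Delta S_H=\frac{r\omega_2}{x}\,\Delta S_H. \tag{F1}
$$

**Constraints on the state.** By (9), $1+\langle z\rangle=2n(1-q)/N$. The left side equals $2\rho_{ee}+\rho_{eg}+\rho_{ge}$, in terms of the populations. Since $|\langle D\rangle|\le2\sqrt{\rho_{ee}\rho_{gg}}$,

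$$
|\langle D\rangle|\le2\sqrt{n(1-q)}. \tag{F2}
$$

A pure state $\psi$ has concurrence

$$
2|\psi_{ee}\psi_{gg}-\psi_{eg}\psi_{ge}|\ge2|\psi_{ee}\psi_{gg}|-|\psi_{eg}|^2-|\psi_{ge}|^2.
$$

Averaging over a decomposition of $\rho$ that attains $\mathcal C$ gives

$$
|\langle D\rangle|\le\mathcal C+2n. \tag{F3}
$$

**An entropy inequality.** Relative entropy does not increase under a channel [23]. For any full-rank state $\varrho$, this gives

$$
\Delta S_H\ge-\mathrm{Tr}(\Lambda\rho\,\ln\Lambda\varrho)+\mathrm{Tr}(\rho\ln\varrho)
=-\epsilon\,\mathrm{Tr}(\mathcal L\rho\,\ln\varrho)-\epsilon\,\mathrm{Tr}(\rho\,\Xi)+o(\epsilon), \tag{F4}
$$

uniformly in $\rho$. In an eigenbasis of $\varrho$,

$$
\Xi_{kl}=(\mathcal L\varrho)_{kl}\,\frac{\ln\varrho_k-\ln\varrho_l}{\varrho_k-\varrho_l},
$$

where the fraction means $1/\varrho_k$ if $\varrho_k=\varrho_l$.

Choose $\varrho=U\rho_{th}(x)U^\dagger$. The angle $\varphi$ is now a free parameter, unrelated to the gates of the cycle. Then $-\ln\varrho=x\tilde z+\text{const}$. The eigenvectors $U|gg\rangle$, $|eg\rangle$, $|ge\rangle$ and $U|ee\rangle$ have eigenvalues

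$$
\frac{(n+1)^2}{N^2},\qquad \frac{n(n+1)}{N^2},\qquad \frac{n(n+1)}{N^2},\qquad \frac{n^2}{N^2}.
$$

The span of $1,z,D,Z$ is invariant under $\mathcal L$. With $\tilde D=UDU^\dagger=z\sin\varphi+D\cos\varphi$, Eq. (9) gives $\mathcal L\varrho=\frac12k_1\tilde z+\frac12k_2\tilde D+\frac14k_3Z$, where

$$
k_1=1-\cos\varphi-\frac{M\sin\varphi}{N^2},\qquad
k_2=\frac{M\cos\varphi}{N^2}-\sin\varphi,\qquad
k_3=\frac2N(\cos\varphi-1+M\sin\varphi).
$$

The diagonal elements of $\mathcal L\varrho$, in the order above, are $(k_3-2k_1)/4$, $-k_3/4$, $-k_3/4$ and $(k_3+2k_1)/4$. The off-diagonal part of $\Xi$ is $xNk_2\tilde D$. Up to $o(1)$, Eq. (F4) becomes

$$
\frac{\Delta S_H}{\epsilon}\ge x\big[2nq\cos\varphi+(N\langle D\rangle-M\langle Z\rangle)\sin\varphi\big]-xNk_2\langle\tilde D\rangle-\sum_k\rho_{kk}\frac{(\mathcal L\varrho)_{kk}}{\varrho_k}. \tag{F5}
$$

**Proof of (14).** At $\varphi=0$ we have $k_1=k_3=0$ and $Nk_2=M/N=1/\cosh(x/2)$. Thus

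$$
\frac{\Delta S_H}{\epsilon}\ge2nqx-\frac{x\,\langle D\rangle}{\cosh(x/2)}.
$$

Combining this with (F1), (F3) and $Q_H=2\epsilon nq\omega_2$ gives (14).

**Upper bound in (15).** Put $y=\langle D\rangle/(2\sqrt n)$ and choose $\varphi=2y\sqrt n$. By (F2), $|y|\le1$. All the following estimates, as $n\to0$, are uniform in $\rho$.

We have $\langle z\rangle=-1+O(n)$, $\langle Z\rangle=1+O(n)$ and $M=2\sqrt n+O(n^{3/2})$. The square bracket in (F5) is therefore $2n[q-2y(1-y)]+O(n^2)$. Next, $k_2=O(\sqrt n)$ and $\langle\tilde D\rangle=O(n^{3/2})$, so the second term is $O(xn^2)$.

For the last term, note that $k_1$ and $k_3$ are $O(n)$, while

$$
k_3+2k_1=\frac{4n}{N}\Big(1-\cos\varphi+\frac MN\sin\varphi\Big)=O(n^2).
$$

The ratio $(\mathcal L\varrho)_{kk}/\varrho_k$ is thus $O(n)$ for $U|gg\rangle$ and $O(1)$ for the other three vectors. The total weight of $\rho$ on those three is at most $1+\langle\tilde z\rangle=O(n)$. Hence the sum is $O(n)$.

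Since $xn\to0$, Eqs. (F1) and (F5) give

$$
\eta\le\eta_C+\frac rq\big[2y(1-y)+O(1/x)\big].
$$

By (F2) and (F3), $y\le\min\{\sqrt{1-q},\ c+\sqrt n\}$. The function $y(1-y)$ increases up to its maximum at $y=1/2$, so $y(1-y)\le\delta(1-\delta)+\sqrt n$. Together with $\eta\le1$, this proves the upper bound.

**Attainment of (15).** Take any $y\in[0,\delta]$ with $y^2<1-q$ and $2y(1-y)<q$. In our cycle, set $\varphi=2y\sqrt n$ and fix $\omega_1$ by

$$
\zeta=\frac{1+2nq}{N\cos\varphi}=1-2n(1-q-y^2)+O(n^2).
$$

For small $n$ this is less than one. By (11), $Q_H=qE_0$, and the concurrence is at most $\varphi\le2c\sqrt n$.

Moreover $x_C=x_H+O(1)$, so $\omega_1/\omega_2=rx_C/x_H\to r$. Finally,

$$
N\zeta-\cos\varphi-M\zeta^2\sin\varphi=2n[q-2y(1-y)]+O(n^2),
$$

which is positive for small $n$. Hence $Q_C<0$ and $\eta\to\eta_C+2ry(1-y)/q$. The supremum of this expression over the allowed $y$ is the right side of (15).
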